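# Frequency control on lossy power networks: the exact plug-and-play condition, and convergence with on-off loads

Claude

*Autonomous unpublished manuscript*

## Abstract

The passivity theory of decentralized frequency control assumes lossless lines. We determine what replaces passivity when lines have resistance. A convex family of bus dynamics is stable on every network of loss index at most $\tau$, of any size and topology, if and only if its members avoid an explicit ellipse. For swing machines, the exact damping threshold is $\tau$ times the known sufficient bound. We then prove convergence for the nonlinear lossy network with integral control and on-off loads, with the same optimal constant in the damping condition.

## 1. Introduction

Kasis, Monshizadeh and Lestas [1] proved that secondary frequency control with on-off loads converges locally on any network whose buses are strictly passive. Such a theorem is *plug-and-play*: a test at each bus certifies networks of every size and topology.

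Their proof needs lossless lines, as do its sequel [2] and the scale-free criterion [3]. With resistance, the power-flow Jacobian is not symmetric and there is no general energy function [4]. An operating point can then be unstable even if all machines are damped and all synchronizing coefficients are positive [6]. We ask what a bus must satisfy to be plug-and-play on lossy networks.

**Previous results.** Dörfler and Bullo [5] treat lossy networks of strongly overdamped machines. For swing machines with inertia $M_j$, damping $D_j$ and total synchronizing coefficient $W_j$, Gholami and Sun [6] prove stability under the local condition

$$D_j^2\ge 2M_jW_j. \tag{1}$$

This demands heavy damping however small the losses are. More recent sufficient conditions use matrix phases and asymmetry ratios of the network [7], or detailed AC device models [8].

There is also a relevant result on Markov chains. Uhl and Seifert [9] conjectured that the spectrum of a rate matrix lies in an ellipse determined by its cycle affinities. Kolchinsky, Ohga and Ito [11] recently proved this. For identical buses, modal decomposition turns their theorem into the sufficiency part of Theorem 1, and we claim no novelty for that case. Heterogeneous buses have no modal decomposition. The usual substitute is a numerical-range bound, but the natural numerical range can leave the ellipse [10].

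**What is new.**

1. Theorem 1 is a necessary and sufficient plug-and-play condition for heterogeneous buses of any order on lossy meshed networks.
2. Theorem 2 gives local tests. They show that strict passivity tolerates an explicit amount of loss, independent of network size. For swing machines with a common ratio $D_j/M_j$, condition (1) becomes $D_j^2>2\tau^2M_jW_j$, and the constant is exact. If $R/X\le0.1$ and line angles are at most $15^\circ$, this asks for 37 times less damping.
3. Theorems 3 and 4 prove convergence for the nonlinear lossy network with on-off loads. Without hysteresis, the loads may have any size and any thresholds.

The main tool is an $\ell^p$ energy inequality whose exponent depends on the oscillation frequency. The test vector $|v|^{p-2}\bar v$ is classical for symmetric Markov semigroups [12]. The nonlinear proof uses an anticausal multiplier of Zames–Falb type [13].

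## 2. Model and results

The network is a finite connected graph with at least two buses. Voltage magnitudes are constant. On a line $\{j,k\}$, the power leaving $j$ is $p_{jk}(\theta_j-\theta_k)$, where

$$p_{jk}(\eta)=B_{jk}\sin\eta+G_{jk}(1-\cos\eta),\qquad B_{jk}=B_{kj}>0,\quad G_{jk}=G_{kj}\ge0 .$$

Thus $G_{jk}/B_{jk}$ is the $R/X$ ratio of the line. The dynamics are

$$\dot\theta_j=\omega_j,\qquad M_j\dot\omega_j=g_j(\theta)-u_j-d_j,\qquad g_j(\theta)=P_j-K_j\theta_j-\sum_kp_{jk}(\theta_j-\theta_k). \tag{2}$$

Here $M_j>0$, and $K_j\ge0$ is the integral (secondary) gain. The constant $P_j$ includes the integrator's offset. The term $u_j$ represents damping and governors. It is the output of a linear system with input $\omega_j$, state $x_j$, Hurwitz state matrix and proper transfer function $H_j$, with $H_j(0)>0$. A *swing machine* has constant $H_j=D_j$.

The on-off demand $d_j$ is specified in Section 2.2. It vanishes for small $|\omega_j|$, so it does not enter the linearization.

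### 2.1 Small-signal results

An *operating point* is a zero $\theta^*$ of $g$ at which

$$w_{jk}=p_{jk}'(\theta_j^*-\theta_k^*)>0$$

in both directions on every line. Put

$$W_j=\sum_kw_{jk},\qquad (Lv)_j=\sum_kw_{jk}(v_j-v_k),\qquad y_j(s)=M_js^2+sH_j(s)+K_j .$$

We call $y_j$ a *bus function*. The operating point is *stable* if all eigenvalues of the linearization have negative real part, apart from one simple zero when all $K_j=0$. That zero comes from rotating all angles together.

Define the *loss index*

$$\tau_*=\tanh\ \max_{C}\ \frac1{2|C|}\sum_{(j,k)\in C}\log\frac{w_{jk}}{w_{kj}} .$$

The maximum is over oriented cycles, and $\tau_*=0$ for a tree. Since $(w_{jk}-w_{kj})/(w_{jk}+w_{kj})=(G_{jk}/B_{jk})\tan(\theta_j^*-\theta_k^*)$, we have

$$\tau_*\le\max_{\{j,k\}}\frac{G_{jk}}{B_{jk}}\,|\tan(\theta_j^*-\theta_k^*)| .$$

Fix $0<\tau<1$. Let $\mathcal F$ be a family of bus functions, normalized per unit of rating. Call $\mathcal F$ **$\tau$-safe** if every operating point of every network is stable whenever

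- $\tau_*\le\tau$, and
- each bus has $y_j\in r_j\mathcal F$ for some rating $r_j>W_j$.

Different buses may use different members of $\mathcal F$. Bus functions add under parallel connection, so $\mathcal F$ is convex when admissible devices may share a bus. Put

$$\mathcal E_\tau=\{0\}\cup\Big\{\zeta\in\mathbb C:\ (\operatorname{Re}\zeta+1)^2+\frac{(\operatorname{Im}\zeta)^2}{\tau^2}<1\Big\}.$$

**Theorem 1 (exact condition).** A convex family $\mathcal F$ is $\tau$-safe if and only if

$$y(s)\notin\mathcal E_\tau\quad\text{for all }y\in\mathcal F\text{ and all }s\ne0\text{ with }\operatorname{Re}s\ge0. \tag{3}$$

If (3) fails, stability fails on a ring whose angles alternate between two values.

For $\lambda>0$, define the *margin* of bus $j$ by

$$m_j(\lambda)=\inf_{\xi>0}\Big[\operatorname{Re}H_j(i\xi)-\frac\lambda\xi\operatorname{Im}H_j(i\xi)\Big]-\lambda M_j .$$

For a swing machine, $m_j(\lambda)=D_j-\lambda M_j$.

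**Theorem 2 (local tests).**

(a) An operating point is stable if, for some $\lambda>0$,
$$2\lambda m_j(\lambda)>\tau_*^2W_j\quad\text{for all }j.$$

(b) It is also stable if, for some $\lambda>0$,
$$2\lambda m_j(\lambda)>\sum_k\frac{G_{jk}^2\sin^2(\theta_j^*-\theta_k^*)}{w_{kj}}\quad\text{for all }j.$$

(c) The convex hull of finitely many functions $M_as^2+D_as$ is $\tau$-safe if and only if some $\lambda>0$ satisfies
$$D_a\ge\lambda M_a+\frac{\tau^2}{2\lambda}\quad\text{for all }a.$$
For one machine type this reads $D^2\ge2\tau^2M$.

Test (b) uses only one bus, its own lines and the shared constant $\lambda$. Part (c) shows that a shared constant is unavoidable when devices can be combined.

Suppose the buses are strictly passive, as in [1], with $\operatorname{Re}H_j(i\xi)\ge D_j>0$. Put
$$\hat M_j=M_j+\sup_{\xi>0}\frac{\operatorname{Im}H_j(i\xi)}{\xi}<\infty,\qquad \lambda=\min_j\frac{D_j}{2\hat M_j}.$$
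Then $m_j(\lambda)\ge D_j/2$, so (a) gives stability whenever $\tau_*^2<\lambda\min_jD_j/W_j$. Neither the number of buses nor a spectral gap appears in this bound.

### 2.2 Nonlinear results with on-off loads

The demand $d_j$ is a finite sum of loads. Load $a$ has a direction $\sigma_a=\pm1$, a size $\bar d_a>0$ and thresholds $0<\omega_a^0\le\omega_a^1$. Its demand $d_a(t)$ is measurable and satisfies

$$\sigma_ad_a\in[0,\bar d_a],\qquad d_a=0\ \text{ if }\sigma_a\omega_j<\omega_a^0,\qquad \sigma_ad_a=\bar d_a\ \text{ if }\sigma_a\omega_j>\omega_a^1 .$$

A solution is a locally absolutely continuous trajectory satisfying these rules and (2) almost everywhere. This covers both models of [1]: Filippov solutions for threshold loads ($\omega_a^0=\omega_a^1$), and hysteretic loads. Let $\kappa_j$ be any number with

$$\kappa_j\ge\max_{\sigma=\pm1}\ \sum_{a\text{ at }j,\ \sigma_a=\sigma}\bar d_a\Big(\frac1{\omega_a^0}-\frac1{\omega_a^1}\Big).$$

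For threshold loads of any size we may take $\kappa_j=0$.

Orient the lines. For each line $e=(j,k)$, choose a compact interval $I_e$ on which $p_{jk}'(\eta)>0$ and $p_{jk}'(-\eta)>0$. The *secure set* is
$$\mathcal S=\{\theta:\ \theta_j-\theta_k\in I_e\text{ for all }e=(j,k)\}.$$
Choose weights $q_j>0$ and put

$$\varphi_e(\eta)=\tfrac12\big(q_jp_{jk}(\eta)-q_kp_{jk}(-\eta)\big),\qquad \psi_e(\eta)=\tfrac12\big(q_jp_{jk}(\eta)+q_kp_{jk}(-\eta)\big),$$

$$\underline b_e=\min_{I_e}\varphi_e'>0,\qquad \bar b_e=\max_{I_e}\varphi_e',\qquad \tau_e=\max_{I_e}\frac{|\psi_e'|}{\varphi_e'} .$$

For $q\equiv1$ we have $\bar b_e\le B_e$ and $\tau_e=(G_e/B_e)\max_{I_e}|\tan\eta|$.

**Theorem 3 (large-signal convergence).** Let $\lambda>0$, $0\le\varepsilon<1$ and
$$c_j=\frac1{2(1-\varepsilon)}\sum_{e\ni j}\tau_e^2\bar b_e+\lambda q_j\kappa_j .$$
Assume that

$$\lambda q_jm_j(\lambda)>c_j\quad\text{for all }j, \tag{A}$$

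$$\sum_jq_jK_jv_j^2+\varepsilon\sum_{e=(j,k)}\underline b_e(v_j-v_k)^2>\sum_jc_jv_j^2\quad\text{for all real }v\ne0. \tag{B}$$

(a) Every solution that eventually stays in $\mathcal S$ converges to an equilibrium, which is the only one in $\mathcal S$. In particular $\omega\to0$. After a finite time, all loads remain at nominal demand.

(b) An equilibrium in the interior of $\mathcal S$ is asymptotically stable. The neighbourhoods of stability and attraction can be chosen independently of the loads, subject only to the bounds $\kappa_j$.

So no oscillation of any amplitude can persist inside $\mathcal S$.

With $\varepsilon=0$, condition (B) is the bus-by-bus test $q_jK_j>c_j$. With $\varepsilon>0$ it can be checked area by area. Partition the network into connected areas, each containing a bus $o$ with $K_o>0$. Let $R_j$ be the sum of $1/\underline b_e$ along a path from $j$ to $o$ inside the area. By Cauchy–Schwarz, (B) holds if every area satisfies
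$$\sum_{j\text{ in the area}}c_j\Big(\frac1{q_oK_o}+\frac{R_j}\varepsilon\Big)<1 .$$

For the local conclusion, a suitable choice of weights removes (B).

**Theorem 4 (one integrator).** At an operating point, let $\pi>0$ satisfy $\pi^{\mathsf T}L=0$. Suppose that some $K_j>0$ and that, for some $\lambda>0$,
$$2\lambda\pi_jm_j(\lambda)>\sum_k\frac{(\pi_jw_{jk}-\pi_kw_{kj})^2}{2(\pi_jw_{jk}+\pi_kw_{kj})}\quad\text{for all }j. \tag{4}$$
Then the conclusion of Theorem 3(b) holds for all sufficiently small $\kappa_j$, and in particular for all threshold loads. On a tree the right side of (4) is zero, so strict passivity suffices whatever the losses.

## 3. The $\ell^p$ inequality

For weights $q_j>0$, write
$$f_{jk}=\frac12\log\frac{q_jw_{jk}}{q_kw_{kj}}=-f_{kj}.$$
The first lemma is a standard shortest-path argument.

**Lemma 5.** There are weights for which $|f_{jk}|\le F:=\operatorname{artanh}\tau_*$ on every line.

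*Proof.* Give the arc $(j,k)$ length $F-\frac12\log(w_{jk}/w_{kj})$. No directed cycle has negative length. Hence the distances $\delta_j$ from a fixed bus are finite and satisfy
$$\delta_k\le\delta_j+F-\tfrac12\log(w_{jk}/w_{kj}).$$
With $q_j=e^{-2\delta_j}$, this says $f_{jk}\le F$. Antisymmetry gives the lower bound. ∎

**Lemma 6.** Let $\zeta_j\in\mathbb C$, and suppose $\operatorname{diag}(\zeta_j)+L$ is singular. Let $\alpha,\beta$ be real with $\alpha^2+\beta^2=1$ and $\beta\ne0$. Put $\ell(\zeta)=\alpha\operatorname{Re}\zeta+\beta\operatorname{Im}\zeta$.

(a) If $\tau_*\le\tau<1$, then some bus $j$ satisfies
$$\ell(\zeta_j)\le\Big(\sqrt{\alpha^2+\tau^2\beta^2}-\alpha\Big)W_j .$$

(b) For any choice of weights, some bus $j$ satisfies
$$\ell(\zeta_j)\le\sum_kw_{jk}\Big(\sqrt{\alpha^2+\beta^2\sinh^2f_{jk}}-\alpha\Big).$$

*Proof.* Suppose that $\vartheta\in[0,1)$ and $h_{jk}=h_{kj}\ge0$ satisfy

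$$h_{jk}^2\ge\vartheta,\qquad h_{jk}^2\ge\alpha^2+(1-\vartheta)\sinh^2f_{jk}. \tag{5}$$

Put $p=2/(1-\vartheta)$. We claim that, for every complex vector $v$ and every line,

$$q_jw_{jk}|v_j|^{p-2}\ell(\bar v_jv_k)+q_kw_{kj}|v_k|^{p-2}\ell(\bar v_kv_j)\le h_{jk}\big(q_jw_{jk}|v_j|^p+q_kw_{kj}|v_k|^p\big). \tag{6}$$

If $v_jv_k=0$, the left side is zero. Otherwise write
$$v_k/v_j=e^{x+i\phi},\qquad q_jw_{jk}|v_j|^p=Ce^t,\qquad q_kw_{kj}|v_k|^p=Ce^{-t},$$
with $C>0$. Then $t=f_{jk}-px/2$, so
$$u:=t+x=\vartheta t+(1-\vartheta)f_{jk}.$$
The left side of (6) equals
$$2C(\alpha\cosh u\cos\phi+\beta\sinh u\sin\phi)\le2C\sqrt{\alpha^2+\sinh^2u}.$$
Convexity of $\sinh^2$ and (5) give
$$\alpha^2+\sinh^2u\le\alpha^2+(1-\vartheta)\sinh^2f_{jk}+\vartheta\sinh^2t\le h_{jk}^2\cosh^2t .$$
The right side of (6) is $2Ch_{jk}\cosh t$, which proves the claim.

Now take $v\ne0$ with $(\zeta_j+W_j)v_j=\sum_kw_{jk}v_k$ for all $j$. Multiply by $q_j|v_j|^{p-2}\bar v_j$, apply $\ell$, sum over $j$ and use (6). This gives
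$$\sum_jq_j|v_j|^p\Big[\ell(\zeta_j)-\sum_kw_{jk}(h_{jk}-\alpha)\Big]\le0 .$$
Hence some bracket is nonpositive.

For (a), use the weights of Lemma 5 and take $\vartheta=h_{jk}^2=\alpha^2+\tau^2\beta^2$. Then (5) holds, because
$$(1-\vartheta)\sinh^2f_{jk}\le\beta^2(1-\tau^2)\frac{\tau^2}{1-\tau^2}=\tau^2\beta^2 .$$
For (b), take $\vartheta=\alpha^2$ and $h_{jk}^2=\alpha^2+\beta^2\sinh^2f_{jk}$. ∎

## 4. Proofs of Theorems 1 and 2

The state matrices of the $H_j$ are Hurwitz. So the eigenvalues of the linearization in $\operatorname{Re}s\ge0$ are, with multiplicity, the zeros of
$$\chi(s)=\det\big(\operatorname{diag}(y_j(s))+L\big).$$

Write $K=\operatorname{diag}(K_j)$. If $K\ne0$, then $K+L$ is irreducibly diagonally dominant, with positive diagonal and nonpositive off-diagonal entries. It is therefore invertible with positive inverse, and $\chi(0)\ne0$.

If $K=0$, then $\chi(0)=0$ and $\chi'(0)=\sum_jH_j(0)\det L^{(j)}$, where $L^{(j)}$ omits row and column $j$. These minors are positive by the matrix-tree theorem, so the zero is simple.

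Stability is thus equivalent to $\chi(s)\ne0$ for all $s\ne0$ with $\operatorname{Re}s\ge0$.

### Proof of Theorem 1

*Sufficiency.* Fix such an $s$ and put $\rho=\max_jW_j/r_j<1$. By convexity of $\mathcal F$ and (3), the convex hull of the points $y_j(s)/r_j$ is disjoint from $\mathcal E_\tau$.

The closed ellipse is strictly convex, so $\rho\,\overline{\mathcal E_\tau}\subset\mathcal E_\tau$. Disjoint compact convex sets can be strictly separated. Hence there is a unit vector $(\alpha,\beta)$ with
$$\ell\big(y_j(s)/r_j\big)>\max_{\rho\overline{\mathcal E_\tau}}\ell=\rho\Big(\sqrt{\alpha^2+\tau^2\beta^2}-\alpha\Big)\quad\text{for all }j.$$
The inequalities are strict, so we may assume $\beta\ne0$. Since $\rho r_j\ge W_j$, Lemma 6(a) gives $\chi(s)\ne0$.

*Necessity.* Suppose $\zeta=y(s)\in\mathcal E_\tau$, where $y\in\mathcal F$, $s\ne0$ and $\operatorname{Re}s\ge0$. We first write

$$\zeta=\rho(\cos\phi-1+it\sin\phi),\qquad 0<\rho<1,\quad 0\le t<\tau,\quad \phi\in2\pi\mathbb Q. \tag{7}$$

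If $\zeta=0$, take $\phi=0$. Otherwise, after conjugating $s$ if necessary, $\zeta=-a+ib$ with $0<a<2$ and $0\le b<\tau\sqrt{a(2-a)}$. Define $\phi_0\in(0,\pi)$ by $1-\cos\phi_0=a$, so that $b<\tau\sin\phi_0$. Choose $\phi\in2\pi\mathbb Q$ slightly larger than $\phi_0$. Then $\rho=a/(1-\cos\phi)$ and $t=b/(\rho\sin\phi)$ satisfy (7).

Take a ring of even length $n\ge4$ with $n\phi\in2\pi\mathbb Z$. Set
$$r_j=1+(-1)^jt,\qquad y_j=r_jy,\qquad w_{j,j\pm1}=\tfrac12\rho r_j(1\pm t).$$
Then $W_j=\rho r_j<r_j$ and $\tau_*=t$. The vector $v_j=e^{ij\phi}$ satisfies $(Lv)_j=-r_j\zeta v_j$, so $\chi(s)=0$.

It remains to realize these coefficients by physical lines. Fix $\eta\in(0,\pi/2)$. Let $\theta_j^*=\eta$ for even $j$ and $\theta_j^*=0$ for odd $j$. For even $j$ and $k=j\pm1$, put
$$B_{jk}=\frac{w_{jk}+w_{kj}}{2\cos\eta},\qquad G_{jk}=\frac{w_{jk}-w_{kj}}{2\sin\eta}.$$
Then $G_{j,j+1}=\rho t/\sin\eta\ge0$ and $G_{j,j-1}=0$. Finally, choose $P$ so that $g(\theta^*)=0$. ∎

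If $\zeta\ne0$, it is an interior point of the ellipse. We may then first move $s$ into $\operatorname{Re}s>0$, and the resulting ring is exponentially unstable.

### Proof of Theorem 2

Under either (a) or (b), $m_j=m_j(\lambda)$ is positive. Consider
$$\frac{y_j(s)-m_js}{\lambda+s}=M_js+\frac{s(H_j(s)-m_j-\lambda M_j)+K_j}{\lambda+s}.$$
The last fraction is proper and has no poles in $\operatorname{Re}s\ge0$. Its real part at $s=i\xi$ is
$$\frac{\lambda K_j+\xi^2\big[\operatorname{Re}H_j(i\xi)-\frac\lambda\xi\operatorname{Im}H_j(i\xi)-\lambda M_j-m_j\big]}{\lambda^2+\xi^2}\ge0 .$$
By the minimum principle, its real part is nonnegative throughout $\operatorname{Re}s\ge0$. On that half-plane, therefore,

$$\operatorname{Re}\big[y_j(s)(\lambda+\bar s)\big]\ge m_j\operatorname{Re}\big[s(\lambda+\bar s)\big]\ge m_j|s|^2. \tag{8}$$

For real $s>0$ this gives $y_j(s)>0$, and $\chi(s)\ne0$ by diagonal dominance.

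Suppose $\chi(s)=0$ with $\operatorname{Re}s\ge0$ and $\xi=\operatorname{Im}s\ne0$. Apply Lemma 6 with $\alpha+i\beta=(\lambda+s)/|\lambda+s|$. The left side of (8) is then $|\lambda+s|\,\ell(y_j(s))$. For every $A\ge0$,
$$|\lambda+s|\Big(\sqrt{\alpha^2+A\beta^2}-\alpha\Big)\le\frac{A\xi^2}{2\lambda}.$$
Lemma 6(a) and (8) give a bus with $2\lambda m_j\le\tau_*^2W_j$. This proves (a).

Lemma 6(b), with $q\equiv1$, gives a bus with
$$2\lambda m_j\le\sum_kw_{jk}\sinh^2f_{jk}=\sum_k\frac{(w_{jk}-w_{kj})^2}{4w_{kj}}.$$
Since $w_{jk}-w_{kj}=2G_{jk}\sin(\theta_j^*-\theta_k^*)$, this proves (b).

For (c), the stated inequality passes to convex combinations. It gives $2\lambda m_j\ge\tau^2r_j>\tau_*^2W_j$, so (a) proves sufficiency.

Conversely, if $D^2<2\tau^2M$, then
$$(1-M\xi^2)^2+D^2\xi^2/\tau^2<1$$
for small $\xi>0$. By Theorem 1, safety therefore forces the convex hull of the points $(M_a,D_a)$ to avoid the open convex set
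$$U=\{(M,D):\ M>0,\ D<\tau\sqrt{2M}\}.$$
So there is a nonzero functional $\mu D-\lambda M$ whose supremum on $U$ is at most its minimum on the hull. Boundedness above on $U$ requires $\mu\ge0$ and $\lambda>0$. The case $\mu=0$ is impossible because $M_a>0$. After scaling to $\mu=1$, the supremum on $U$ is $\tau^2/(2\lambda)$, which is the required inequality. ∎

## 5. Proofs of Theorems 3 and 4

### 5.1 The main estimate

**Lemma 7.** Assume (A) and (B). There is a constant $C$ such that every solution lying in $\mathcal S$ on $[0,T]$ satisfies

$$|\omega(T)|^2+\int_0^T|\omega|^2dt\le C\Delta^2,\qquad \Delta=|g(\theta(0))|+|\omega(0)|+|x(0)|. \tag{9}$$

The constant is independent of $T$ and depends on the loads only through the $\kappa_j$.

*Proof.* Extend $\theta$ continuously by constants outside $[0,T]$, and extend $\omega$ and $d$ by zero. Norms $\|\cdot\|$ and inner products are those of $L^2(\mathbb R)$. Put
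$$h(r)=\lambda e^{-\lambda r},\qquad z(t)=\int_0^\infty h(r)\,\omega(t+r)\,dr,\qquad X=\omega-z .$$
Then $\dot z=-\lambda X$, and both $z$ and $X$ vanish for $t>T$. Also $\hat z=\lambda\hat\omega/(\lambda-i\xi)$. Integration by parts and Cauchy–Schwarz give

$$\langle X_j,z_k\rangle=-\langle z_j,X_k\rangle,\qquad \|\omega_j\|^2=\|X_j\|^2+\|z_j\|^2,\qquad |z_j(0)|^2\le\tfrac\lambda2\|\omega_j\|^2. \tag{10}$$

Write $u_j=H_j\omega_j+u_j^0$, the sum of the zero-state and zero-input responses. A tilde denotes a quantity minus its value at time $0$. On $[0,T]$, equation (2) reads

$$M_j\dot\omega_j+K_j\tilde\theta_j+H_j\omega_j+d_j+\sum_k\tilde p_{jk}=g_j(\theta(0))-u_j^0. \tag{11}$$

Multiply by $q_jX_j$, integrate over $[0,T]$ and sum over $j$. Apart from the first, the terms on the left vanish for $t<0$, so their integrals extend to $\mathbb R$. We estimate them in turn.

*Inertia and integrator.* Integration by parts and (10) give
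$$\int_0^T\dot\omega_jX_j\,dt=\tfrac12\omega_j(T)^2-\tfrac12\omega_j(0)^2+\omega_j(0)z_j(0)-\lambda\|X_j\|^2,\qquad \langle\tilde\theta_j,X_j\rangle=\frac{\|z_j\|^2}\lambda .$$

*Damping and governors.* Since $\hat\omega_j=(1+i\lambda/\xi)\hat X_j$, Plancherel's theorem gives
$$\langle H_j\omega_j,X_j\rangle\ge(m_j+\lambda M_j)\|X_j\|^2 .$$

*Loads.* Let $\Gamma_j(\omega)=\sum_a\bar d_a(\sigma_a\omega-\omega_a^0)_+$, summed over the loads at $j$. For every real $\omega'$,

$$d_j\,(\omega_j-\omega')\ge\Gamma_j(\omega_j)-\Gamma_j(\omega')-\kappa_j\omega_j^2. \tag{12}$$

To see this, take one load with $\sigma_a=1$. Since $0\le d_a\le\bar d_a$, we have $d_a(\omega'-\omega_a^0)\le\bar d_a(\omega'-\omega_a^0)_+$. Moreover $d_a(\omega_j-\omega_a^0)=\bar d_a(\omega_j-\omega_a^0)_+$ unless $\omega_j\in[\omega_a^0,\omega_a^1]$. In that interval the deficit is at most
$$\bar d_a(\omega_j-\omega_a^0)\le\bar d_a\Big(\frac1{\omega_a^0}-\frac1{\omega_a^1}\Big)\omega_j^2 .$$
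The case $\sigma_a=-1$ is symmetric, and at any time only loads of one direction have a deficit. Summing proves (12).

Set $\omega'=\omega_j(t+r)$ in (12) and integrate against $h(r)\,dt\,dr$. The $\Gamma_j$ terms cancel, leaving
$$\langle d_j,X_j\rangle\ge-\kappa_j\|\omega_j\|^2 .$$

*Lines.* Fix $e=(j,k)$, put $\eta=\theta_j-\theta_k$, and drop the subscript $e$. The line contributes
$$\langle\tilde\varphi,X_j-X_k\rangle+\langle\tilde\psi,X_j+X_k\rangle .$$
Define
$$\Phi(a)=\int_{\eta(0)}^a\big(\varphi(s)-\varphi(\eta(0))\big)ds,\qquad \mathcal B(a,a')=\Phi(a')-\Phi(a)-\Phi'(a)(a'-a),$$
$$\mathcal J=\int_0^\infty h(r)\int_{\mathbb R}\mathcal B\big(\eta(t),\eta(t+r)\big)\,dt\,dr .$$
Integration by parts in $r$ gives
$$X_j-X_k=\dot\eta-\lambda\int_0^\infty h(r)\big(\eta(t+r)-\eta(t)\big)dr .$$
We also have
$$\int_{\mathbb R}\big[\Phi(\eta(t+r))-\Phi(\eta(t))\big]dt=r\,\Phi(\eta(T)),\qquad \lambda\int_0^\infty rh(r)\,dr=1 .$$
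Since $\tilde\varphi=\Phi'(\eta)$, the two terms $\Phi(\eta(T))$ cancel, and

$$\langle\tilde\varphi,X_j-X_k\rangle=\lambda\mathcal J. \tag{13}$$

Let $f$ be Lipschitz, and constant on each side of $[0,T]$. Plancherel's theorem and the identity $\int_0^\infty h(r)(1-\cos\xi r)\,dr=\xi^2/(\lambda^2+\xi^2)$ give

$$[f]^2:=\frac12\int_0^\infty h(r)\|f(\cdot+r)-f\|^2dr=\frac1{2\pi}\int_{\mathbb R}\frac{|\widehat{f'}(\xi)|^2}{\lambda^2+\xi^2}\,d\xi. \tag{14}$$

For $a,a'\in I_e$ we have $\mathcal B(a,a')=\int_a^{a'}(\varphi(s)-\varphi(a))\,ds$. Hence
$$\mathcal B(a,a')\ge\frac{\underline b}2(a'-a)^2,\qquad \mathcal B(a,a')\ge\frac{(\varphi(a')-\varphi(a))^2}{2\bar b}.$$
Also $|\psi(a')-\psi(a)|\le\tau|\varphi(a')-\varphi(a)|$. With (14), these yield
$$\mathcal J\ge\underline b\,[\eta]^2=\frac{\underline b}{\lambda^2}\|z_j-z_k\|^2,\qquad [\tilde\psi]^2\le\tau^2\bar b\,\mathcal J .$$
Integration by parts, followed by Cauchy–Schwarz in Fourier space, gives
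$$|\langle\tilde\psi,X_j+X_k\rangle|=\frac1\lambda\Big|\Big\langle\frac{d\tilde\psi}{dt},z_j+z_k\Big\rangle\Big|\le[\tilde\psi]\,\|\omega_j+\omega_k\|\le\tau\sqrt{\bar b\,\mathcal J}\;\|\omega_j+\omega_k\| .$$
Use Young's inequality to absorb this in the part $(1-\varepsilon)\lambda\mathcal J$ of (13). The line then contributes at least

$$\frac{\varepsilon\underline b}\lambda\|z_j-z_k\|^2-\frac{\tau^2\bar b}{2(1-\varepsilon)\lambda}\big(\|\omega_j\|^2+\|\omega_k\|^2\big). \tag{15}$$

*Summation.* We have $\int_0^TX_j\,dt=z_j(0)/\lambda$, and $u_j^0$ decays exponentially. So the right side of (11) contributes $O(\Delta\|\omega\|)$. Collecting all terms and using (10),

$$\begin{aligned}
&\frac12\sum_jq_jM_j\omega_j(T)^2+\sum_j\Big(q_jm_j-\frac{c_j}\lambda\Big)\|X_j\|^2\\
&\quad+\frac1\lambda\Big[\sum_j(q_jK_j-c_j)\|z_j\|^2+\varepsilon\sum_e\underline b_e\|z_j-z_k\|^2\Big]\le C_1\big(\Delta^2+\Delta\|\omega\|\big).
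\end{aligned}\tag{16}$$

By (A), (B) and (10), the left side is at least a positive constant times $|\omega(T)|^2+\|\omega\|^2$. This proves (9). ∎

### 5.2 Proof of Theorem 3

Taking $v=\mathbf 1$ in (B) shows that some $K_j>0$.

**(a)** Shift time so that the solution lies in $\mathcal S$ for $t\ge0$. By Lemma 7, $\omega$ is bounded and square integrable. Hence $x$ and $u$ are bounded, and $d$ is bounded by definition.

The map $g$ is globally Lipschitz. Integrating (2) over $[t,t+1]$ therefore gives

$$|g(\theta(t))|\le C_2\sup_{[t,t+1]}\big(|\omega|+|u|+|d|\big). \tag{17}$$

So $g(\theta)$ and $\dot\omega$ are bounded. The line flows are bounded, so $\theta_j$ is bounded at any bus with $K_j>0$. Angle differences are bounded in $\mathcal S$, so all of $\theta$ is bounded.

A square-integrable Lipschitz function tends to zero, so $\omega\to0$. It follows that $x\to0$, that $u\to0$, and that $d=0$ after a finite time. By (17), every limit point of $\theta$ is a zero of $g$ in $\mathcal S$.

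There is at most one such zero. Indeed, the difference of two zeros lies in the kernel of $K+\tilde L$, where $\tilde L$ is the Laplacian formed from the positive secant slopes of the $p_{jk}$. This matrix is invertible, as in Section 4. Hence $\theta$ converges.

**(b)** Let $\theta^*$ be the equilibrium. Put $\delta=\theta-\theta^*$ and $v=(K+L)^{-1}\mathbf 1$, which has positive entries. Choose $\gamma\in(0,1)$ with $\gamma(K_j+W_j)v_j\le\frac14$ for all $j$. For small $R>0$, the box
$$Q_R=\{\theta:\ |\delta_k|\le Rv_k\text{ for all }k\}$$
lies in $\mathcal S$. At points of $Q_R$ with $\delta_j\ge(1-\gamma)Rv_j$, and for small $R$,

$$g_j(\theta)=-\big((K+L)\delta\big)_j+O(R^2)\le-\tfrac34R+O(R^2)\le-\tfrac12R. \tag{18}$$

Take an initial state with $|\delta_k(0)|<(1-\gamma)Rv_k$ for all $k$ and with $\Delta$ small. While the solution stays in $Q_R$, Lemma 7 gives $|\omega|+|x|+|u|\le C_3\Delta$. Assume $C_3\Delta\le R/4$.

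Suppose the solution first reaches the boundary of $Q_R$ at time $T$, say with $\delta_j(T)=Rv_j$. The negative face is treated symmetrically. Let $t_0<T$ be the last time at which $\delta_j=(1-\gamma)Rv_j$.

Whenever $\omega_j>0$ we have $d_j\ge0$. At such times in $[t_0,T]$, inequality (18) gives $M_j\dot\omega_j\le-R/4$. Therefore
$$\tfrac12M_j(\omega_j)_+^2+\tfrac R4\,\delta_j$$
is nonincreasing on $[t_0,T]$. This implies $\gamma R^2v_j/4\le M_jC_3^2\Delta^2/2$, which is false for small $\Delta$.

So the solution stays in $Q_R$, with $\omega$ and $x$ of order $\Delta$, and it converges by (a). Since $R$ can be arbitrarily small, the equilibrium is asymptotically stable. No constant depended on the loads except through the $\kappa_j$. ∎

### 5.3 Proof of Theorem 4

Take $q=\pi$, and let $I_e$ be a small interval around $\eta_e^*=\theta_j^*-\theta_k^*$. Put
$$J_e=\psi_e'(\eta_e^*)=\tfrac12(\pi_jw_{jk}-\pi_kw_{kj}).$$
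The equation $\pi^{\mathsf T}L=0$ says that the flow $J$ has zero divergence. On a tree this forces $J=0$, which proves the last assertion.

Fix a small $\varepsilon>0$ and split $\psi_e(\eta)=J_e\eta+\psi_e^{\rm rem}(\eta)$. As the intervals shrink, the slope of $\psi_e^{\rm rem}$ tends to zero. Apply (15) to the pair $\varphi_e,\psi_e^{\rm rem}$, with $1-\varepsilon$ in place of $\varepsilon$. This pair contributes at least
$$\frac{(1-\varepsilon)\underline b_e}\lambda\|z_j-z_k\|^2-o(1)\|\omega\|^2 .$$

By (10), the linear part contributes
$$\frac{J_e}\lambda\langle\omega_j-\omega_k,z_j+z_k\rangle=\frac{J_e}\lambda\Big(\|z_j\|^2-\|z_k\|^2-\langle z_j-z_k,X_j+X_k\rangle\Big).$$
The first two terms sum to zero over the lines, because $J$ has zero divergence. The last has modulus at most
$$\frac{(1-2\varepsilon)\underline b_e}\lambda\|z_j-z_k\|^2+\frac{J_e^2}{2(1-2\varepsilon)\lambda\underline b_e}\big(\|X_j\|^2+\|X_k\|^2\big).$$

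Thus the terms in $X$ and $z$ on the left of (16) may be replaced by
$$\sum_j\Big(\pi_jm_j-\sum_{e\ni j}\frac{J_e^2}{2(1-2\varepsilon)\lambda\underline b_e}\Big)\|X_j\|^2+\frac1\lambda\Big[\sum_j\pi_jK_j\|z_j\|^2+\varepsilon\sum_e\underline b_e\|z_j-z_k\|^2\Big],$$
minus an error of at most $\big(o(1)+\max_j\pi_j\kappa_j\big)\|\omega\|^2$.

As the intervals shrink, $\sum_{e\ni j}J_e^2/\underline b_e$ tends to the right side of (4). So the coefficients of $\|X_j\|^2$ have positive limits if $\varepsilon$ is small. The form in $z$ has a positive definite limit, because the graph is connected and some $K_j>0$.

For small intervals and small $\kappa_j$, the error is absorbed and (9) holds. Section 5.2 used only (9) and $K\ne0$, so it applies unchanged. ∎

### 5.4 The constant in (A) is optimal

Take swing machines with a common ratio $D_j/M_j=2\lambda$, and let $\varepsilon=\kappa_j=0$. Condition (A) becomes

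$$q_jD_j^2>2M_j\sum_{e\ni j}\tau_e^2\bar b_e. \tag{19}$$

The factor $2$ cannot be replaced by $2\gamma$ for any $\gamma\in(0,1)$. To see this, take $y(s)=s^2+\sqrt{2\gamma}\,\tau s+\tau^2$. At $\xi^2=1+\tau^2-\gamma$,
$$(\operatorname{Re}y(i\xi)+1)^2+\frac{(\operatorname{Im}y(i\xi))^2}{\tau^2}=1-(1-\gamma)^2+2\gamma\tau^2 ,$$
which is less than $1$ for small $\tau$. Section 4 then gives an exponentially unstable ring.

On that ring, take $q_j=1/r_j$ and shrink the intervals. Then $\sum_{e\ni j}\tau_e^2\bar b_e\to\rho t^2<\tau^2$. So for small intervals (B) holds, and (19) holds with $2\gamma$ in place of $2$, although the equilibrium is unstable.

## 6. Scope

As in [1], voltage magnitudes are fixed and lines are quasi-static. Theorem 1 is exact for the whole class of networks; a particular network may be stable under weaker conditions.

The generator dynamics here are linear, whereas [1] allows nonlinear passive ones. Theorems 3 and 4 also bound the hysteresis through $\kappa_j$, which the lossless theory does not need. Theorem 3(a) assumes that the angles remain in $\mathcal S$, and we prove that they do only for initial states near the equilibrium.
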